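\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{The optimal bound for nilpotent subgroups of class $2$ in finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for all large $n$, every finite group of order at least $n!$ has a nilpotent subgroup of class at most $2$ which is as large as any such subgroup of the double cover of $\Alt(n)$. Consequently, every sufficiently large finite group $G$ has a nilpotent subgroup of class at most $2$ and order at least $|G|^{5/(8\log\log|G|)}$. The constant $5/8$ replaces the constant $1/32$ in a theorem of Sabatini, and is optimal.
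\end{abstract}

\maketitle

\section{Introduction}

How close to abelian can a large subgroup of an arbitrary finite group $G$ be taken to be? Erd\H{o}s and Straus \cite{ES76} found abelian subgroups of order about $\log|G|$. Pyber \cite{Pyb97} found abelian subgroups of order $2^{\varepsilon\sqrt{\log|G|}}$ and solvable subgroups of order $|G|^{\varepsilon/\log\log|G|}$, for an absolute $\varepsilon>0$. Let $c(G)$ be the largest order of a nilpotent subgroup of $G$ of class at most $2$. Answering a question of Pyber, Sabatini \cite{Sab22} proved that
\begin{equation}\label{eqSab}
c(G)\ \geq\ |G|^{1/(32\log\log|G|)}\qquad\text{whenever } |G|\geq 3 .
\end{equation}
The symmetric groups show that this is sharp up to the constant in the exponent. The later accounts \cite{ES25,Sab26} quote the bound in the same shape, and we know of no work which determines the constant. Here we solve the extremal problem exactly. We write $2.\Alt(n)$ for the double cover of the alternating group, which has order $n!$.

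\begin{theorem}\label{thMain}
Let $n$ be sufficiently large. Then every finite group $G$ of order at least $n!$ satisfies
\[ c(G)\ \geq\ c(2.\Alt(n)). \]
Moreover $2^{5\lfloor n/8\rfloor+1}\leq c(2.\Alt(n))\leq 2^{5n/8+1}$.
\end{theorem}

In particular, if $n$ is a large multiple of $8$, then the minimum of $c(G)$ over the groups of order at least $n!$ is precisely $2^{5n/8+1}$. The symmetric group is not extremal, since it contains a direct product of $\lfloor n/4\rfloor$ dihedral groups of order $8$.

\begin{corollary}\label{corMain}
Every sufficiently large finite group $G$ has a nilpotent subgroup of class at most $2$ and order at least $|G|^{5/(8\log\log|G|)}$. This is false if $5/8$ is replaced by any larger constant.
\end{corollary}

We deduce Theorem \ref{thMain} from a description of the groups which come within a constant factor of the minimum. It applies also to $a(G)$, the largest order of an abelian section of $G$.

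\begin{theorem}\label{thStab}
Let $(f,\lambda)$ be either $(c,\frac58)$ or $(a,\frac13\log 3)$. Let $\kappa\geq1$, and let $n$ be sufficiently large in terms of $\kappa$. Suppose that $G$ is a finite group with
\[ |G|\geq n!/2\qquad\text{and}\qquad f(G)\leq\kappa\, 2^{\lambda n}. \]
Then $G$ has a normal subgroup $L$ isomorphic to $\Alt(m)$ or $2.\Alt(m)$, where $m\geq n$. Both $m-n$ and $|G:L|$ are bounded in terms of $\kappa$.
\end{theorem}

Our proofs use the classification of the finite simple groups. We do not compute the threshold for $n$, so we do not supersede \eqref{eqSab} for groups of small order. Throughout, groups are finite and logarithms are binary. Implied constants are absolute unless a subscript indicates otherwise.

\section{Proof of Theorem \ref{thMain}}

Note that $a(G)$ is the maximum of $|H/H'|$ over the subgroups $H$ of $G$. It does not increase on passing to sections, and $a(X\times Y)\geq a(X)a(Y)$. As in \cite{Sab22}, the two invariants are linked by the following result, which rests on a lemma of Thompson \cite{Tho69}.

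\begin{lemma}[{\cite[Lemma 2]{Sab22}}]\label{lemSab}
Every finite group $G$ satisfies $c(G)\geq a(G)$.
\end{lemma}

\subsection{The double cover}

The largest transitive groups of class at most $2$ were determined by Crestani and Spiga \cite{CS14}. We include a proof of the consequence that we need.

\begin{lemma}\label{lemTrans}
Let $X$ be a transitive permutation group of degree $d$ and class at most $2$. Then $|X|\leq 2^{5d/8}$, unless $d=4$ and $X$ is dihedral of order $8$.
\end{lemma}

\begin{proof}
Let $S$ be a point stabilizer and $Z=Z(X)$. Then $S'\leqslant S\cap Z=1$, and $B=X/SZ$ is an abelian group of order $d/|Z|$. The map $s\mapsto[s,\,\cdot\,]$ embeds $S$ in $\Hom(B,Z)$. Writing $d=\prod_p p^{e_p}$, we obtain
\[ |X|\ \leq\ d\,|\Hom(B,Z)|\ \leq\ d\prod_p p^{\lfloor e_p^2/4\rfloor}. \]
The right-hand side is $d$ if $d$ is squarefree, and is $8$, $32$, $27$ for $d=4,8,9$. This settles $d\leq 9$. For $d\geq10$ its logarithm is at most $\log d+\frac14(\log d)^2\leq\frac58d$.
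\end{proof}

We use the standard model of $2.\Alt(n)$ as the preimage of $\Alt(n)\leqslant\mathrm{SO}(n)$ in the group $\mathrm{Spin}(n)$, inside the Clifford algebra of $\mathbb{R}^n$. It shows that $2.\Alt(n)\leqslant 2.\Alt(m)$ for $n\leq m$. If $x\in\Alt(n)$ and $x^2=1$, let $W(x)$ be the $(-1)$-eigenspace of $x$ in $\mathbb{R}^n$. The lifts of $x$ are $\tilde x=\pm w_1\cdots w_j$, where $w_1,\dots,w_j$ is an orthonormal basis of $W(x)$. So if $z\in\Alt(n)$ commutes with $x$, and $\tilde z$ is a lift of $z$, then
\begin{equation}\label{eqSpin}
\tilde z\,\tilde x\,\tilde z^{-1}\ =\ \det\big(z|_{W(x)}\big)\,\tilde x .
\end{equation}

\begin{lemma}\label{lemCover}
For $n\geq8$ we have $2^{5\lfloor n/8\rfloor+1}\leq c(2.\Alt(n))\leq 2^{5n/8+1}$.
\end{lemma}

\begin{proof}
Let $P\leqslant\Alt(8)$ be generated by the four permutations of $\F_2^3$ which send $(u,v,w)$ to
\[ (u+1,v,w),\qquad (u,v+1,w),\qquad (u,v,w+u),\qquad (u,v,w+v). \]
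This is an extraspecial group of order $32$, and $P'$ is generated by $\tau\colon(u,v,w)\mapsto(u,v,w+1)$. The four vectors $e_{(u,v,0)}-e_{(u,v,1)}$ form a basis of $W(\tau)$. The first two generators permute this basis evenly, and each of the last two changes two signs. Thus $P$ acts on $W(\tau)$ with determinant $1$.

Now take the product of $\lfloor n/8\rfloor$ copies of $P$ with disjoint supports. By \eqref{eqSpin}, the lifts of the copies of $\tau$ are central in the preimage of this product. The preimage therefore has class at most $2$, and the lower bound follows.

For the upper bound, let $H\leqslant\Alt(n)$ be the image of a subgroup $\widetilde H$ of class at most $2$. Let $\Omega_1,\dots,\Omega_k$ be the orbits of size $4$ on which $H$ induces a dihedral group of order $8$, and call these groups $D_1,\dots,D_k$. Let $H_0\leqslant D_1\times\dots\times D_k$ be the subgroup of $H$ fixing all the other points. By Lemma \ref{lemTrans},
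\[ |H:H_0|\ \leq\ 2^{5(n-4k)/8}. \]
It is therefore enough to prove that $|H_0|\leq 4^k$.

Let $\tau_i$ be the central involution of $D_i$. Define a homomorphism $\delta_i\colon D_i\to\F_2$ by $\det(z|_{W(\tau_i)})=(-1)^{\delta_i(z)}$. It is nonzero on the transpositions in $D_i$. So we may choose a homomorphism $\sigma_i\colon D_i\to\F_2$ such that $(\delta_i,\sigma_i)$ identifies $D_i/\langle\tau_i\rangle$ with $\F_2^2$. We obtain homomorphisms $\delta,\sigma\colon H_0\to\F_2^k$, and for $x,y\in H_0$ we have
\[ [x,y]\ =\ \prod_i\tau_i^{\,\delta_i(x)\sigma_i(y)+\sigma_i(x)\delta_i(y)} . \]
Since $[x,y]$ has a lift which is central in $\widetilde H$, equation \eqref{eqSpin} gives
\[ \sum_i\big(\delta_i(x)\sigma_i(y)+\sigma_i(x)\delta_i(y)\big)\,\delta_i(z)\ =\ 0\qquad\text{for all }x,y,z\in H_0 . \]
Taking $z=x$ and $y\in\ker\delta$, we see that $\delta(H_0)$ and $\sigma(\ker\delta)$ are orthogonal subspaces of $\F_2^k$. Hence the product of their orders is at most $2^k$. Finally $\ker\delta\cap\ker\sigma\leqslant\langle\tau_1,\dots,\tau_k\rangle$, so $|H_0|\leq 4^k$.
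\end{proof}

\subsection{Groups with small abelian sections}

The first estimate is the derived series argument used in \cite{Sab22}.

\begin{lemma}\label{lemNilp}
Let $X$ be a nilpotent group.
\begin{enumerate}
\item[(i)] If $X$ has class at most $s$, where $s\geq1$, then $\log|X|\leq(1+\log s)\log a(X)$.
\item[(ii)] If $a(X)\leq2^A$, where $A\geq2$, then $\log|X|$ and the class of $X$ are at most $5A\log A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The derived length of $X$ is at most $1+\log s$ by \cite{Hal34}, which gives (i). For (ii), we may assume that $x=\log|X|\geq1$. The class is at most $x$, so $x\leq A(1+\log x)\leq2A\sqrt x$. Thus $x\leq4A^2$, and then $x\leq A(3+2\log A)\leq5A\log A$.
\end{proof}

For $t\geq5$, let $\mu_t(X)$ be the sum of the degrees of those composition factors of $X$, counted with multiplicity, which are alternating of degree at least $t$. This function is additive along subnormal series. We write $v_r$ for the $r$-adic valuation.

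\begin{lemma}\label{lemSylow}
There is an absolute constant $t_0\geq8$ such that the following hold for $t\geq t_0$.
\begin{enumerate}
\item[(i)] If $X\leqslant\Sym(k)$, then $\mu_t(X)\leq\frac32k$.
\item[(ii)] If $X\leqslant\Aut(V)$, where $V$ is a direct product of elementary abelian groups, then $\mu_t(X)\leq\frac32\log|V|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Legendre's formula, we can choose $t_0$ so that $v_r(m!/2)\geq\frac{20}{21}\cdot\frac{m}{r-1}$ for all $m\geq t_0$ and $r\in\{2,5\}$. For these two primes,
\[ \mu_t(X)\ \leq\ \tfrac{21}{20}(r-1)\,v_r(|X|). \]
Part (i) follows from $v_2(k!)\leq k$.

In (ii), additivity allows us to assume that $V=\F_p^d$. If $p\in\{2,3\}$, then $p$ has order $4$ modulo $5$, and $v_5(p^4-1)=1$. Hence
\[ v_5(|\GL_d(p)|)\ =\ \lfloor d/4\rfloor+v_5(\lfloor d/4\rfloor!)\ \leq\ \tfrac{5}{16}d, \]
and $\mu_t(X)\leq\frac{21}{16}d\leq\frac32\log|V|$.

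If $p\geq5$, let $u=\max\{v_2(p-1),v_2(p+1)\}$. Then $v_2(p^i-1)\leq u+v_2(i)$ for all $i\geq1$, so $v_2(|\GL_d(p)|)\leq d(u+1)$. Moreover $2^{u+1}\leq p^{10/7}$. This is checked directly for $p=5,7$, and follows from $2^{u+1}\leq2p+2$ for $p\geq11$. Therefore $\mu_t(X)\leq\frac{21}{20}\cdot\frac{10}{7}\,d\log p=\frac32\log|V|$.
\end{proof}

Next we show that, above the Fitting subgroup $F(G)$, only the alternating factors matter. The reduction to the socle follows \cite{Pyb97,Sab22}, and the induction on the degree is modelled on \cite{BCP82}. We use the following known facts.
\begin{enumerate}
\item[(F1)] If $R$ is solvable, then $F(R)/\Phi(R)$ is abelian and $|R:F(R)|\leq|F(R):\Phi(R)|^{9/4}$. This combines theorems of Gasch\"utz and P\'alfy--Wolf; see \cite[Theorems 1.12 and 3.5]{MW93}.
\item[(F2)] A primitive subgroup of $\Sym(k)$ not containing $\Alt(k)$ has order less than $4^k$ \cite{PS80}.
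\item[(F3)] If $S$ is a nonabelian simple group, then $\Out(S)$ is solvable. If $S$ is not alternating, then $\log|\Aut(S)|=O(\log a(S))$.
\end{enumerate}
The last assertion is read off from the classification \cite{GLS98}, as follows. The sporadic groups can be ignored. If $S$ is of Lie type over $\F_q$, with untwisted rank $r$, then $\log|\Aut(S)|=O(r^2\log q)$, and $S$ has an abelian unipotent subgroup of order at least $q$. This suffices for bounded $r$. For large $r$, the group $S$ is classical and has a section $\PSL_j(q)$ with $j\geq r/2$, so $a(S)\geq q^{\lfloor j^2/4\rfloor}$.

\begin{lemma}\label{lemTop}
Let $a(G)\leq2^A$, where $A\geq2$. For every $t\geq5$,
\[ \log|G:F(G)|\ \leq\ \mu_t(G)\log A+O(A\log t). \]
Moreover $\log|G|=O(A\log A)$.
\end{lemma}

\begin{proof}
Let $|X|_*$ denote the product of the orders of the composition factors of $X$ other than the groups $\Alt(m)$ with $m\geq5$. We first claim that, for $k\geq1$ and $X\leqslant\Sym(k)$,
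\begin{equation}\label{eqPerm}
|X|_*\leq16^{k-1}\qquad\text{and}\qquad\mu_5(X)\leq4k .
\end{equation}
The second inequality holds because $v_2(m!/2)\geq m/4$ for $m\geq5$. The first is clear if $X\geqslant\Alt(k)$, and follows from (F2) for the other primitive groups. If $X$ is intransitive or imprimitive, then it has a subnormal series whose factors are permutation groups of degrees $k_j<k$, with $\sum_j(k_j-1)\leq k-1$. Indeed, we use the degrees $k_1$ and $k-k_1$ for an invariant set of size $k_1$. For a system of $b$ blocks we use $b$ and $b$ copies of $k/b$. Induction now gives \eqref{eqPerm}.

Let $R$ be the solvable radical of $G$. Then $F(R)=F(G)$, and $\log|R:F(G)|\leq\frac94A$ by (F1). Write the socle of $G/R$ as a product $S_1\times\dots\times S_k$ of nonabelian simple groups. We have $\sum_i\log a(S_i)\leq A$, and in particular $k\leq A$. The kernel $Q$ of the action of $G/R$ on the set of the $S_i$ lies between $\prod_iS_i$ and $\prod_i\Aut(S_i)$.

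If $S_i\cong\Alt(m)$, then $|\Out(S_i)|\leq4$, and $m=O(\log a(S_i))$ because $a(S_i)\geq3^{\lfloor m/3\rfloor}$. Together with (F3), this shows that $\log|Q|_*$ and $\mu_5(Q)$ are $O(A)$. Applying \eqref{eqPerm} to $(G/R)/Q$, we conclude that
\[ \log|G/F(G)|_*=O(A)\qquad\text{and}\qquad\mu_5(G)=O(A). \]
A composition factor $\Alt(m)$ adds at most $m\log m$ to $\log|G:F(G)|$, and $m\leq\mu_5(G)=O(A)$. So the factors with $m<t$ add $O(A\log t)$ in total, and the others add at most $\mu_t(G)\log A+O(A)$. This proves the first assertion. The second follows by taking $t=5$ and using Lemma \ref{lemNilp}(ii).
\end{proof}

Adding the bounds for $F(G)$ and $G/F(G)$ would lose too much, and we must understand how the two interact. The tool for this is the next lemma. The tensor power step in its proof is the one behind Hall's criterion for nilpotency \cite{Hal58}. As usual, $Z_s(F)$ is the $s$-th term of the upper central series.

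\begin{lemma}\label{lemHyper}
Let $F$ and $X$ be normal subgroups of $G$, with $F$ nilpotent and $X$ perfect, and let $T\geq1$ be an integer. If $X$ centralizes all but at most $T$ factors of a $G$-chief series of $F$, then $[F,X]\leqslant Z_{6T^3}(F)$.
\end{lemma}

\begin{proof}
A perfect group which centralizes every factor of a series of an abelian group centralizes the whole group. So the Jordan--H\"older theorem gives:
\begin{quote}
$(*)$ in any $G$-invariant series of $F$, at most $T$ abelian factors are not centralized by $X$.
\end{quote}
Let $N=[F,X]$. Since $X$ is perfect, the three subgroups lemma gives $N=[N,X]$. Regard $M_i=\gamma_i(N)/\gamma_{i+1}(N)$ as a $G$-module, so that commutation induces surjective module homomorphisms $M_i\otimes M_1\to M_{i+1}$. Let $I$ and $J$ be the augmentation ideals of $\mathbb ZF$ and $\mathbb ZX$. Then $M_1J=M_1$.

Suppose that $X$ centralizes both $M_i$ and $M_{i+1}$. For $u\in M_i$, $v\in M_1$ and $x\in X$ we have $[u,v^x]=[u^x,v^x]=[u,v]$. Thus $M_{i+1}=[M_i,M_1J]=0$. By $(*)$, it follows that $N$ has class at most $2T+1$.

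The actions of $F$ and $X$ on $M_1$ commute, because $[F,X]=N$ acts trivially. Hence $(M_1I^j)J=M_1I^j$ for all $j\geq0$. Since $F$ is nilpotent, $M_1I^{j+1}$ is a proper submodule of $M_1I^j$ whenever the latter is nonzero. In that case $X$ does not centralize $M_1I^j/M_1I^{j+1}$. By $(*)$, we have $M_1I^T=0$.

Filter $M_1^{\otimes i}$ by letting the $j$-th term be spanned by the images of $M_1I^{j_1}\otimes\dots\otimes M_1I^{j_i}$ with $j_1+\dots+j_i\geq j$. Then $F$ acts trivially on each factor, and the $iT$-th term is zero. As $M_i$ is a quotient of $M_1^{\otimes i}$, we get $M_iI^{iT}=0$. Therefore $N\leqslant Z_s(F)$, where $s=\sum_{i=1}^{2T+1}iT\leq6T^3$.
\end{proof}

Recall that a \emph{component} of $G$ is a subnormal quasisimple subgroup. Distinct components commute with each other and with $F(G)$. If $E$ is a product of components $L_i$, then $E/Z(E)=\prod_iL_i/Z(L_i)$, and $\Aut(E)$ embeds in $\Aut(E/Z(E))$. If $E$ is the product of all the components, then $F(G)\cap E=Z(E)$ and $F(G)E$ contains its centralizer. See \cite[Chapter 9]{Isa08} for this theory.

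We call a component $L$ \emph{$t$-large} if $L/Z(L)\cong\Alt(m)$ with $m\geq t$. The following is the main step. What matters in it is that $\frac32<\frac85$.

\begin{proposition}\label{propKey}
Let $a(G)\leq2^A$, where $A\geq2$, and let $t\geq\max\{t_0,\log A\}$ be an integer. If $G$ has no $t$-large component, then
\[ \log|G|\ \leq\ \tfrac32A\log A+O(A\log t). \]
\end{proposition}

\begin{proof}
Write $F=F(G)$ and $\mu=\mu_t$. Fix a chief series of $G$ through $F$, and let $\mathcal Z$ be the set of its factors below $F$. Let $K$ be the product of all the perfect normal subgroups of $G$ which centralize all but at most $t^2$ members of $\mathcal Z$. Put $N=[F,K]$. By Lemma \ref{lemHyper} we have $N\leqslant Z_{6t^6}(F)$, so Lemma \ref{lemNilp}(i) gives
\begin{equation}\label{eqN}
\log|N|=O(A\log t).
\end{equation}
Let $B=\log a(F/N)\leq A$. The class of $F/N$ is at most $5A\log A$, and $\log A\leq t$. So the same lemma gives
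\begin{equation}\label{eqFN}
\log|F/N|\ \leq\ B\log A+O(A\log t).
\end{equation}

\emph{Step 1: the quotient $G/K$.} Let $Y=U/W$ be a nonabelian factor of our chief series. A normal subgroup $D$ of $G$ \emph{covers} $Y$ if $(D\cap U)W=U$; otherwise $D\cap U\leqslant W$. Thus $\mu(G/D)$ is the sum of $\mu(Y)$ over the factors $Y$ not covered by $D$. Since $Y$ is perfect, if $D_1$ and $D_2$ cover $Y$, then so do $[D_1,D_2]$ and $D_1\cap D_2$.

Let $T_Y$ be the number of $Z\in\mathcal Z$ such that $C_G(Z)$ does not cover $Y$. Intersect the centralizers of the remaining members of $\mathcal Z$, and take the last term of the derived series. The result is a perfect normal subgroup which covers $Y$ and centralizes all but at most $T_Y$ members of $\mathcal Z$. Hence $K$ covers $Y$ whenever $T_Y\leq t^2$. Double counting and Lemmas \ref{lemSylow}(ii) and \ref{lemNilp}(ii) now give
\[ t^2\mu(G/K)\ \leq\ \sum_Y\mu(Y)T_Y\ =\ \sum_{Z\in\mathcal Z}\mu\big(G/C_G(Z)\big)\ \leq\ \tfrac32\log|F|\ =\ O(A\log A). \]
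Since $t\geq\log A$, we obtain
\begin{equation}\label{eqGK}
\mu(G/K)\log A=O(A).
\end{equation}

\emph{Step 2: the subgroup $K$.} Let $V=F/\Phi(F)$, and let $V_1=[V,K]$, which is the image of $N$ in $V$. The group $C_K(V_1)$ acts trivially on $V_1$ and on $V/V_1$, so $C_K(V_1)/C_K(V)$ is abelian. The automorphisms of a $p$-group which are trivial on its Frattini quotient form a $p$-group, so $C_K(V)/C_K(F)$ is nilpotent. As $C_K(F)$ is normal in $C_G(F)$, Lemma \ref{lemSylow}(ii) yields
\[ \mu(K)\ \leq\ \tfrac32\log|V_1|+\mu(C_G(F)). \]

Let $L_1,\dots,L_k$ be all the components of $G$, and let $E$ be their product. Let $C_0\geqslant E$ be the kernel of the action of $C_G(F)$ on the set of components. The group $C_G(FE)$ is abelian, and $C_0/EC_G(FE)$ embeds in the solvable group $\prod_i\Out(L_i/Z(L_i))$. No $L_i$ is $t$-large, so $\mu(C_0)=0$. By Lemma \ref{lemSylow}(i) we have $\mu(C_G(F))\leq\frac32k$, and therefore
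\begin{equation}\label{eqK}
\mu(K)\ \leq\ \tfrac32\big(\log|V_1|+k\big).
\end{equation}

\emph{Step 3: one abelian section accounts for all three quantities.} We claim that
\begin{equation}\label{eqAdd}
B+\log|V_1|+k\ \leq\ A .
\end{equation}
Since $V$ is a direct product of elementary abelian groups, $V_1$ has a complement $F_0/\Phi(F)$ in $V$. Then $F_0$ is normal in $F$, and $NF_0=F$. Hence
\[ F/(N\cap F_0)\ \cong\ F/N\times F/F_0\ \cong\ F/N\times V_1, \]
and $a(F)\geq2^B|V_1|$. Choose $H\leqslant F$ with $|H/H'|=a(F)$, and choose $x_i\in L_i\setminus Z(L_i)$ for every $i$. The group $Q=\langle x_1,\dots,x_k\rangle$ is abelian and centralizes $H$, so $(HQ)'=H'$. Also $H\cap Q\leqslant Z(E)$, so $|HQ:H|\geq|QZ(E)/Z(E)|\geq2^k$. Thus $a(G)\geq2^ka(F)$, which proves \eqref{eqAdd}.

By \eqref{eqK} and \eqref{eqAdd} we have $\mu(K)\leq\frac32(A-B)$. Combining this with Lemma \ref{lemTop} and with \eqref{eqN}, \eqref{eqFN} and \eqref{eqGK}, we conclude that
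\[ \log|G|\ \leq\ B\log A+\tfrac32(A-B)\log A+O(A\log t)\ \leq\ \tfrac32A\log A+O(A\log t). \qedhere \]
\end{proof}

\subsection{The extremal groups}

It remains to take the large components into account.

\begin{proof}[Proof of Theorem \ref{thStab}]
Note that $\frac12\leq\lambda\leq\frac58$. Put $t=\lceil(\log n)^2\rceil$; we may assume that $t\geq\max\{t_0,20\}$. Let $L_1,\dots,L_k$ be the $t$-large components of $G$, where possibly $k=0$, and let $m_1\geq\dots\geq m_k$ be their degrees. Since $m_i\geq8$, each $L_i$ is isomorphic to $\Alt(m_i)$ or $2.\Alt(m_i)$. Set
\[ E=L_1\cdots L_k,\qquad C=C_G(E),\qquad M=\sum_im_i,\qquad A=2+\log f(C). \]
The subgroups $E$ and $C$ are normal in $G$, and $C$ has no $t$-large component. By Lemma \ref{lemSab}, we have $a(C)\leq2^A$ for both choices of $f$.

We first show that
\begin{equation}\label{eqProd}
\log f(G)\ \geq\ \log f(C)+\lambda M-5k .
\end{equation}
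If $f=c$, the construction in Lemma \ref{lemCover} provides $Q_i\leqslant L_i$ of class at most $2$ whose image in $L_i/Z(L_i)$ has order $2^{5\lfloor m_i/8\rfloor}$. If $f=a$, disjoint $3$-cycles provide an abelian $Q_i\leqslant L_i$ whose image has order $3^{\lfloor m_i/3\rfloor}$. In both cases the image has order at least $2^{\lambda m_i-5}$.

Let $Q=Q_1\cdots Q_k$. Every $H\leqslant C$ commutes with $Q$ and satisfies $H\cap Q\leqslant Z(E)$, so $|HQ:H|\geq2^{\lambda M-5k}$. In the first case, $HQ$ has class at most $2$ whenever $H$ does. In the second case, $(HQ)'=H'$. This proves \eqref{eqProd}.

Let $b=\lceil4+2\log\kappa\rceil$ and $n'=n+10k+b$. From \eqref{eqProd} and the hypothesis on $f(G)$ we get
\begin{equation}\label{eqBudget}
M+\tfrac85A\ \leq\ M+A/\lambda\ \leq\ n' .
\end{equation}
Then $k\leq M/t\leq n'/20$, and so $n'\leq2(n+b)$. In particular $\log A\leq\log n+O_\kappa(1)\leq t$ for large $n$. Proposition \ref{propKey} applies to $C$, and gives
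\begin{equation}\label{eqC}
\log|C|\ \leq\ \big(\tfrac32+o(1)\big)A\log n .
\end{equation}
Here and below, $o(1)$ tends to zero as $n\to\infty$ with $\kappa$ fixed, uniformly in $G$.

Since $G/C$ embeds in $\Aut(E/Z(E))$, we have $|G:C|\leq k!\prod_im_i!$. Put $k_0=\max\{k-1,0\}$. Then
\[ \frac{M!}{\prod_im_i!}\ =\ \prod_{i\geq2}\binom{m_1+\dots+m_i}{m_i}\ \geq\ \prod_{i\geq2}\binom{2m_i}{m_i}\ \geq\ 2^{k_0t}. \]
Moreover $n'!/M!$ is the product of the $n'-M$ largest factors of $n'!$. By \eqref{eqBudget},
\[ n'!/M!\ \geq\ (n'!)^{(n'-M)/n'}\ \geq\ (n'/e)^{n'-M}\ \geq\ (n/e)^{8A/5}. \]
Finally $k!\,n'!\leq n!\,(n')^{11k+b}$. Altogether,
\[ n!/2\ \leq\ |G|\ \leq\ |C|\cdot n!\,(n')^{11k+b}\cdot2^{-k_0t}\cdot(n/e)^{-8A/5}. \]
Taking logarithms and inserting \eqref{eqC}, we arrive at
\[ \big(\tfrac1{10}-o(1)\big)A\log n+k_0(\log n)^2\ \leq\ O_\kappa\big((k+1)\log n\big). \]

If $k\geq2$, then $k_0\geq(k+1)/3$, and the last inequality fails for large $n$. Hence $k\leq1$, and the inequality gives $A=O_\kappa(1)$. By Lemma \ref{lemTop}, $|C|=O_\kappa(1)$. In particular $G\neq C$, so $k=1$.

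Let $L=E$ and $m=m_1$. From $n!/2\leq|G|\leq|C|\,m!$ we obtain $|G:L|\leq2|C|$, and also $m\geq n$ as soon as $n>2|C|$. Lastly, $m\leq n+10+b$ by \eqref{eqBudget}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thMain}]
The bounds for $c(2.\Alt(n))$ are Lemma \ref{lemCover}. Let $|G|\geq n!$. We may assume that $c(G)\leq2^{5n/8+1}$, since otherwise there is nothing to prove. By Theorem \ref{thStab} with $\kappa=2$, the group $G$ contains $\Alt(m)$ or $2.\Alt(m)$ for some $m\geq n$.

In the first case, consider the even permutations in a product of $\lfloor n/4\rfloor$ dihedral groups of order $8$ with disjoint supports. They form a subgroup of class at most $2$ and order $2^{3\lfloor n/4\rfloor-1}$, which exceeds $2^{5n/8+1}$ for large $n$. This is a contradiction. Therefore $G$ contains $2.\Alt(m)$, and hence $2.\Alt(n)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corMain}]
Choose $n$ with $n!\leq|G|<(n+1)!$, and put $s=n+1$. The function $x/\log x$ is increasing for $x\geq3$, and $\frac12s\log s\leq\log s!\leq s\log s$. So for large $n$ we have
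\[ \frac{\log|G|}{\log\log|G|}\ \leq\ \frac{s\log s}{\log s+\log\log s-1}\ \leq\ n-7 . \]
On the other hand, $\log c(G)\geq\frac58(n-7)$ by Theorem \ref{thMain}. The constant is optimal by Lemma \ref{lemCover}, because $\log n!/\log\log n!\sim n$.
\end{proof}

\begin{remark}
Theorem \ref{thStab} also solves the extremal problem for abelian sections. Kov\'acs and Praeger \cite{KP89} proved that $a(\Sym(n))\leq3^{n/3}$, and $\Alt(n)$ is a section of the subgroup $L$ in the theorem. Hence, for large $n$, every group of order at least $n!/2$ satisfies
\[ a(G)\ \geq\ a(\Alt(n))\ \geq\ 3^{\lfloor n/3\rfloor}. \]
The optimal constant for abelian sections is thus $\frac13\log3=0.528\ldots$, strictly smaller than $5/8$.

For $p$-groups the correct bound is still unknown. Pyber asks whether every $p$-group $P$ satisfies $a(P)\geq|P|^\varepsilon$ for an absolute $\varepsilon>0$; see \cite[Problem 14.76]{Kou18} and \cite[Conjecture 6]{Sab22}. We do not answer this question. Proposition \ref{propKey} shows that the extremal groups above do not depend on its answer.
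\end{remark}

\end{document}
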